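\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\w}{\omega}
\newcommand{\op}{\omega_p}
\newcommand{\q}{{\bf q}}
\newcommand{\hq}{\hat{\bf q}}
\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\Re}{\mathop{\rm Re}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exact plasmon thresholds in the exchange--correlation potentials of the electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singular parts of the longitudinal and transverse exchange--correlation potentials of the three--dimensional electron gas are determined to all orders in the interaction, at any density at which the gas is a normal Fermi liquid. Near twice the plasma frequency the potentials obey a scaling law in frequency and wave number. The scaling functions are elementary, and the only parameter is the complex dispersion coefficient of the plasmon. At zero wave number the law gives a square--root cusp which is neither rounded by plasmon damping nor reduced by exchange. We also obtain in closed form the logarithmic singularities at one and three times the plasma frequency, and a $k^3$ term of the longitudinal potential at general frequency. These results fix the long--wavelength shape of the double--plasmon edge in inelastic scattering and constrain the kernels used in Time--Dependent Current Density Functional Theory.
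\end{abstract}

Applications of Time--Dependent Density Functional Theory \cite{RG} beyond the adiabatic approximation need a model for the memory of the exchange--correlation (xc) potential. Translational invariance forbids such a model from being local in the density \cite{Dobson,Vignale}. Vignale and Kohn (VK) \cite{VK} showed that it can be local in the current. Its input is then the $k\to0$ limit $f_{xc}^{L,T}(\w)$ of the longitudinal and transverse xc potentials of the homogeneous gas,
\begin{equation}
f_{xc}^{L,T}(k,\w)=\frac{\w^2}{k^2}\left[\frac1{\chi^0_{L,T}+n/m}-\frac1{\chi_{L,T}+n/m}\right]-v_{L,T}.
\label{def}
\end{equation}
Here $n$ is the density, $\chi_{L,T}$ and $\chi^0_{L,T}$ are the current--current response functions of the interacting and of the ideal gas, $v_L=4\pi e^2/k^2$ and $v_T=0$. We set $\hbar=1$, $\op^2=4\pi ne^2/m$ and $v_F=k_F/m$.

Exact information on these functions has concerned very low and very high frequencies \cite{GK,GL,CV,QV}. For the range in between, Conti, Nifos\`\i\ and Tosi (CNT) \cite{CNT}, following Refs.~\cite{HW,BCT}, decoupled a four--point function into a convolution of two RPA spectra and multiplied it by a phenomenological exchange factor $g_x(\w)$. The product of two longitudinal spectra enters with weights $a_L=23/30$ and $a_T=8/15$, and the mixed longitudinal--transverse product with $b_L=8/15$ and $b_T=2/5$. Their main finding was a two--plasmon threshold at $2\op$, whose shape they regarded as dependent on the approximation. Nifos\`\i\ {\em et al} \cite{NCT} later found that static local fields can turn the threshold into a divergence. They argued that this is probably an artifact and that plasmon damping should broaden the structure, and they anticipated further multi--plasmon thresholds. Qian and Vignale \cite{QV} represent the structure by a Gaussian. The kernels of Ref.~\cite{MCP} are built on the smooth interpolation of Gross and Kohn \cite{GK}. There are also numerical kernels from two--pair theory \cite{PGR} and from diagrammatic Monte Carlo \cite{LeBlanc}. The double plasmon has been calculated perturbatively \cite{SG} and observed \cite{Sternemann}, but we know of no exact result for the threshold.

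In this letter we find the leading singularities of $f_{xc}^{L,T}$ without any decoupling. The main result is the scaling law (\ref{main}), and the results at $k=0$ are collected in Table~\ref{tab}. We consider the paramagnetic gas at zero temperature and make two assumptions.
\begin{itemize}
\item[(i)] The gas is a normal Fermi liquid, described by the expansion in dressed electron and Coulomb lines. The only excitations whose damping vanishes are the low--energy quasiparticle pairs of Landau theory and the plasmon of vanishing wave number.
\item[(ii)] The plasmon is damped at order $k^2$, as it is in perturbation theory \cite{DK}. That is, $\Im f_{xc}^L(\op)<0$.
\end{itemize}
By ``exact'' we mean valid to all orders of this expansion, in the sense in which Landau theory is exact. We make no claim about its convergence.

The xc potentials can be written as stress correlation functions \cite{NCT,CV}. Removing the Fourier components $\pm{\bf k}$ of the interaction from the Hamiltonian turns $\chi$ into the proper response $\tilde\chi$ and removes $v_{L,T}$ from (\ref{def}). The current obeys $m\partial_t{\bf j}_{\bf k}=-i{\bf k}\cdot P_{\bf k}$, where $P$ is the sum of the kinetic momentum flux and of the normal--ordered Maxwell stress. For ${\bf k}$ along $z$ let $P_L=P_{zz}$ and $P_T=P_{xz}$. Two applications of the equation of motion give
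\[
\w^2\tilde\chi_{L,T}=\langle[[j,H],j^\dagger]\rangle+\frac{k^2}{m^2}\langle\!\langle P_{L,T};P_{L,T}^\dagger\rangle\!\rangle_\w ,
\]
with retarded response functions taken per unit volume. Both $\tilde\chi$ and $\chi^0$ are $O(k^2)$ at $\w\ne0$, so that expanding (\ref{def}) yields
\begin{equation}
f_{xc}^{L,T}(k,\w)={\rm const}+\frac1{n^2}\langle\!\langle P_{L,T};P_{L,T}^\dagger\rangle\!\rangle_{k,\w}+O(k^2).
\label{stress}
\end{equation}

Equation (\ref{def}) also fixes the plasmon propagator. At small $q$ and $\nu$ near $\op$ the density response is
\begin{equation}
\chi_{\rho\rho}(q,\nu)\simeq\frac{nq^2/m}{\nu^2-\op^2-q^2[\frac35v_F^2+\frac nm f_{xc}^L(q,\nu)]}
\simeq\frac{nq^2}{2m\op}\,\frac1{\nu-\w_q},
\label{pole}
\end{equation}
where
\begin{equation}
\w_q=\op+Dq^2,\qquad
D=\frac1{2\op}\left[\frac35v_F^2+\frac nm f_{xc}^L(\op)\right]\equiv|D|e^{-i\theta}.
\label{D}
\end{equation}
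By (ii), $0<\theta<\pi$. Hence $|\nu-\w_q|\ge{\rm const}\,(|\nu-\op|+q^2)$ for real $\nu$, and the relative error in (\ref{pole}) tends to zero uniformly as $q\to0$ and $\nu\to\op$. This uses only the continuity of $f_{xc}^L$ at that point, which the counting below confirms order by order. In terms of the displacement $\xi\hq$, defined by $\delta\rho=-inq\xi$, the residue in (\ref{pole}) corresponds to the unrenormalized zero--point amplitude
\begin{equation}
\xi_0=(2mn\op)^{-1/2}.
\label{xi}
\end{equation}

We first identify the diagrams that give the leading singularities of (\ref{stress}). A diagram is singular at a real frequency only if it has an intermediate state whose energy denominator can vanish \cite{Landau}. By (i) such a state consists of $N$ long--wavelength plasmons and possibly some low--energy pairs. The singularities therefore lie at $\w=N\op$. We put
\[
\delta=\w-N\op,\qquad \kappa^2=k^2+|\delta/D| ,
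\]
keep explicit the lines of these resonant states, and contract all other lines into vertices.

The vertices conserve $N$. They are power series in the small wave vectors, apart from Coulomb lines of small wave number $q$, and these do not make them unbounded. Indeed, such a line is screened at frequencies below $v_Fq$, while at higher frequencies gauge invariance supplies a factor $q$ at each of its ends. The same factor makes the plasmon legs finite when they are normalized as in (\ref{xi}). The energy denominators are $\delta-D\sum q_a^2-\sum\w'$, where the $\w'$ are pair energies. Their modulus is at least $|\Im D|\sum q_a^2$, so each counts as $\kappa^{-2}$ for $q_a\sim\kappa$. This gives three rules.
\begin{itemize}
\item[(a)] A state of $N$ plasmons has $N-1$ free wave vectors and one denominator, and contributes at most $\kappa^{3N-5}$.
\item[(b)] A further pair in the state brings one more wave vector and a spectral weight $\int^{\kappa^2}d\w'\,\w'/q$, in all a factor $\kappa^6$. Pairs of large momentum must occur at least two at a time and cost more.
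\item[(c)] An interaction of a plasmon with another plasmon, or with an excited quasiparticle, adds one plasmon wave vector and one denominator. It costs $\kappa^3\kappa^{-2}=\kappa$. Emission and reabsorption of a pair costs the same at least, because the pair susceptibilities are bounded. Interactions among the quasiparticles are summed into the exact pair response functions.
\end{itemize}
The regions $q\gg\kappa$ of these integrations are smooth in $\delta$ and $k$ and only renormalize $D$ and the vertices. At each threshold the leading singularity is therefore given by one intermediate state between two fully renormalized stress vertices. All other singular terms are smaller by a factor $\kappa$, up to logarithms. The state with one plasmon and nothing else is absent from a proper function. The leading states are thus a plasmon and a pair at $\op$, and $N$ plasmons at $N\op$ for $N\ge2$.

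The vertices follow from Galilean invariance. In the presence of weak fields let ${\bf u}=\langle{\bf j}\rangle/\langle\rho\rangle$, let $U$ be the mean Hartree potential, and define the internal stress $\sigma$ by
\begin{equation}
\langle P_{ij}\rangle=m\langle\rho\rangle u_iu_j-\frac1{4\pi e^2}\left(\partial_iU\partial_jU-\tfrac12\delta_{ij}|\nabla U|^2\right)+\sigma_{ij}.
\label{split}
\end{equation}
The tensor $\sigma$ contains the momentum flux in the moving frame and the covariance of the Coulomb field \cite{Tokatly}. The exact momentum balance is Euler's equation with the additional force $-\nabla\cdot\sigma$. A uniform force with any time dependence translates and boosts the many--body state rigidly \cite{Dobson,Vignale}, and under this operation $\sigma$ is merely transported.

Consider the part of $\sigma$ which is multilinear in displacement waves with wave vectors $\q_a$ and frequencies near $\op$, and irreducible in Coulomb lines. It vanishes when all $\q_a=0$. In particular the linear response of $\sigma$ is $O(q)$. If only $\q_1$ is different from zero, the other waves are rigid translations of this linear response, and each of them brings a further power of $q_1$. The bilinear and trilinear parts of $\sigma$ therefore contain no constant term and no term linear in the $\q_a$. Through first order in the wave vectors, the two-- and three--plasmon vertices are thus those of a pressureless plasma with the bare mass and charge. Exchange and correlation enter the leading singularities only through $D$.

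\begin{table}[t]
\caption{Exact singular parts of $f_{xc}^{L,T}(\w)$ at $\w=N\op+\delta$. The last two columns give the coefficient $b$, $a$ or $c$, and $D$ is defined in (\ref{D}). For $\delta>0$, $(-\delta)^{1/2}=-i\delta^{1/2}$ and $\ln(-\delta)=\ln\delta-i\pi$.}
\label{tab}
\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{lllll}
\hline
$N$&State&Singular part&$L$&$T$\\ \hline
1&plasmon and pair&$\dfrac{b\,m\op k_F^2}{64\pi^4n^3D}\,\delta^2\ln(-\delta)$&$8/15$&$2/5$\\
2&two plasmons&$\dfrac{a\,\op^2}{32\sqrt2\,\pi n^2D^{3/2}}\,(-\delta)^{1/2}$&$23/30$&$8/15$\\
3&three plasmons&$\dfrac{c\,\op}{18432\sqrt3\,\pi^3mn^3D^4}\,\delta^3\ln(-\delta)$&$0.2352$&$0.1494$\\[2mm]
\hline
\end{tabular}
\end{center}
\end{table}

We now evaluate the two--plasmon threshold. To first order a plasmon has ${\bf u}=-i\op\xi\hq$ and $\nabla U=m\op^2\xi\hq$. The term of (\ref{split}) bilinear in two plasmons of amplitude $\xi_0$, with $\q_1+\q_2={\bf k}$, is $-\op M_{ij}/2$, where
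\begin{equation}
M_{ij}=2(\hat q_{1i}\hat q_{2j}+\hat q_{2i}\hat q_{1j})-\delta_{ij}\,\hq_1\cdot\hq_2 .
\label{M}
\end{equation}
Including a factor $1/2$ for identical particles, the singular part of (\ref{stress}) is that of
\begin{equation}
\frac{\op^2}{8n^2}\int\frac{d^3q_1}{(2\pi)^3}\,\frac{M_{L,T}^2}{\w-\w_{q_1}-\w_{q_2}} .
\label{loop}
\end{equation}
We write $\q_{1,2}=\frac k2(\hat{\bf z}\pm{\bf p})$ and $s=p^2$. The denominator becomes $-\frac12Dk^2(p^2+z^2)$, with
\begin{equation}
z^2=1+\frac{2(2\op-\w)}{Dk^2},\qquad \Re z>0 .
\label{z}
\end{equation}
Let $Q=(s+1)^2-4p_z^2$. Averaging over the azimuth, we find from (\ref{M})
\[
M_L^2=\frac{[Q-(s+2)(s-1)]^2}{Q},\qquad
\overline{M_T^2}=\frac{[(s+1)^2-Q][Q-(s-1)^2]}{2Q}.
\]
The angular averages of $Q$ and $1/Q$ are $(s+1)^2-4s/3$ and $\ell/(s+1)$, where $\ell=(2p)^{-1}\ln|(p+1)/(p-1)|$. The angular averages of $M_{L,T}^2$ are therefore
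\begin{align}
w_L&=5-\tfrac43s-s^2+\frac{(s+2)^2(s-1)^2}{s+1}\,\ell,\nonumber\\
w_T&=\tfrac12\left[(s-1)^2+\tfrac43s-(s+1)(s-1)^2\ell\,\right].
\label{w}
\end{align}
They tend to $2a_{L,T}$ as $p\to\infty$. Subtracting from (\ref{loop}) its value at $k=\delta=0$ leaves the convergent integral
\[
-\frac{\op^2k}{128\pi^2n^2D}\int_{-\infty}^\infty dp\left[\frac{p^2w_{L,T}}{p^2+z^2}-2a_{L,T}\right].
\]
The modulus sign in $\ell$ can be dropped if $p$ is taken just above the real axis, since this adds an odd function to the integrand. We then close the contour in the upper half plane. There is a pole at $p=iz$, where $\ell=-z^{-1}\arccot z$. In the longitudinal case there is a second pole at $p=i$, where $\ell=-\pi/4$. The result is
\begin{equation}
\boxed{\,f_{xc}^{L,T}(k,\w)=f_{xc}^{L,T}(2\op)+\frac{\op^2\,k}{128\pi n^2D}\,\Phi_{L,T}(z)+o(\kappa)\,}
\label{main}
\end{equation}
as $k\to0$ and $\w\to2\op$ in any ratio, with
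\begin{align}
\Phi_L(z)&=5z+\tfrac43z^3-z^5+\frac{(z^2-2)^2(z^2+1)^2\arccot z-\pi}{z^2-1},\label{PhiL}\\
\Phi_T(z)&=\tfrac12\left[z+\tfrac23z^3+z^5-(z^2-1)(z^2+1)^2\arccot z\right].\label{PhiT}
\end{align}

At large $z$ one has $\Phi_{L,T}\simeq2a_{L,T}z$. The potentials that enter the VK theory therefore behave as
\begin{equation}
f_{xc}^{L,T}(\w)-f_{xc}^{L,T}(2\op)\simeq A_{L,T}\,e^{3i\theta/2}\,(2\op-\w-i0)^{1/2},
\label{cusp}
\end{equation}
with $A_{L,T}=a_{L,T}\,\op^2/(32\sqrt2\,\pi n^2|D|^{3/2})$. Together with (\ref{D}), this is a parameter--free relation between the singularity at $2\op$ and the value of $f_{xc}^L$ at $\op$. No kernel that is smooth at $2\op$ can satisfy it.

Damping does not round the threshold, but distributes the square root between its two sides. The spectrum $-\Im f_{xc}$ differs from its threshold value by $-A\sin(3\theta/2)|\delta|^{1/2}$ below and by $A\cos(3\theta/2)\,\delta^{1/2}$ above. For $\theta<\pi/3$ it is a rising step, and $\Re f_{xc}$ has a cusp--shaped minimum precisely at $2\op$. For $\pi/3<\theta<2\pi/3$, which includes the change of sign of the plasmon dispersion, it is a cusp--shaped peak. For $\theta>2\pi/3$ it is a falling step. It stays finite in all cases, so the divergence of Ref.~\cite{NCT} is indeed spurious.

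If the memory kernel is defined by $f_{xc}(\w)-f_{xc}(\infty)=\int_0^\infty dt\,e^{i\w t}f_{xc}(t)$, the cusp gives it the tail
\begin{equation}
f_{xc}^{L,T}(t)\simeq-\frac{A_{L,T}}{\sqrt\pi\,t^{3/2}}\cos\left(2\op t+\frac\pi4-\frac{3\theta}2\right).
\end{equation}
This is the zero--temperature counterpart of the oscillating mode--coupling tails of the classical plasma \cite{MK}.

For comparison with CNT we measure $f_{xc}$ in their unit $2\op/n$, and put $\alpha=mD=\alpha_0+f_{xc}^L(\op)$, where $\alpha_0=3\varepsilon_F/5\op$ is the RPA value. With $r_s$ the usual density parameter, the right--hand side of (\ref{cusp}) becomes
\begin{equation}
\frac{a_{L,T}\,r_s^{3/4}}{16\sqrt2\;3^{1/4}\,\alpha^{3/2}}\left(2-\frac\w\op\right)^{1/2}.
\end{equation}
The weights $a_{L,T}$ of the decoupling scheme are thus exact at threshold, but its amplitude is the exact one multiplied by $g_x(2\op)(\alpha/\alpha_0)^{3/2}$. At $r_s=5$ the parameters of CNT give $g_x(2\op)=0.65$. If, purely as an illustration, we take their static value $-0.150$ for $f_{xc}^L(\op)$, the exact amplitude is about five times the model one.

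Equation (\ref{main}) also shows where the local approximation fails. Besides the conditions given by VK, it requires $|D|k^2\ll|\w-2\op|$. At $\w=2\op$ the first correction is linear in $k$, with $\Phi_L(1)=13/3-\pi$ and $\Phi_T(1)=4/3$, and there is no gradient expansion.

The same region determines the double--plasmon edge in the dynamic structure factor $S=-(2/n)\Im\chi_{\rho\rho}$. Outside the single--pair continuum $\Im\chi_{\rho\rho}=|\chi_{\rho\rho}|^2\Im f_{xc}^L$, and near $2\op$ we have $\chi_{\rho\rho}\simeq nk^2/3m\op^2$. Hence
\begin{equation}
S(k,\w)=-\frac{2nk^4}{9m^2\op^4}\Im f_{xc}^L(2\op)-\frac{k^5}{576\pi m^2n\op^2}\Im\frac{\Phi_L(z)}D+o(k^4\kappa).
\label{S}
\end{equation}
The edge is the point $z=0$. It lies at the complex frequency $2\w_{k/2}$, so that at finite $k$ it acquires the width $|\Im D|k^2/2$. Near it $\Phi_L=-\pi+9z+O(z^2)$. For weak damping the onset is therefore $135/23$ times as steep as one would infer from $f_{xc}^L(\w)$. The first odd term of $\Phi_T$ is $16z^5/15$, and the transverse spectrum has no square--root onset at finite $k$.

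The two--plasmon loop also yields a result at general frequency. Let $\w>0$ be fixed and not a multiple of $\op$. A term non--analytic at $k=0$ arises only when ${\bf k}$ is shared among lines that are each singular at zero wave vector. These are Coulomb lines, whose long--range part is the projector $\hq\hq$, and pairs with frequency below $v_Fq$. Two Coulomb lines give $\int d^3q\sim k^3$. A third line costs $k^3$ more, and a pair in place of a Coulomb line costs a factor $k$ through its frequency range. The terms omitted in (\ref{stress}) give no $k^3$ contribution, since the static structure factor in the double commutator is $q^2/2m\op+O(q^4)$.

Our argument for dropping $\sigma$ holds whenever the frequencies of the two waves and their sum are different from zero. The $k^3$ term thus follows from Wick contraction of the first two terms of (\ref{split}), using the propagators of ${\bf u}$ and $\nabla U$ at $q\to0$, where the plasmon exhausts the spectrum. This is (\ref{loop}) with the inverse denominator replaced by $(\w-2\op)^{-1}-(\w+2\op)^{-1}$. In $\int d^3q_1\,M^2/(2\pi)^3$ the large--$p$ terms of (\ref{w}) give only even powers of $k$. The rest is given by the pole at $p=i$, and equals $k^3/32$ for $L$ and zero for $T$. Therefore
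\begin{equation}
f_{xc}^L(k,\w)=f_{xc}^L(\w)+k^2f_2(\w)+\frac{\op^3\,k^3}{64n^2(\w^2-4\op^2)}+o(k^3),
\label{k3}
\end{equation}
where $f_2$ is not determined here, while $f_{xc}^T$ has no $k^3$ term. The Fourier transform of $k^3$ is $12/\pi^2r^6$, so that in real space (\ref{k3}) is the tail
\[
-\frac34\,\frac{(e^2/m)^2}{\op^3\,r^6}\;\frac1{1-\w^2/4\op^2}.
\]
As $\w\to0$ this reduces to the known static van der Waals attraction within the electron gas \cite{vdW}. The agreement is an independent check on the vertex (\ref{M}) and on the normalization of (\ref{main}).

We turn to the neighbouring thresholds, at $k=0$. At $\op$ the vertex is obtained by applying the boost $\dot{\boldsymbol\xi}$ of a plasmon to a state containing a pair, which changes $P_{ij}$ by $m(\dot\xi_ij_j+\dot\xi_jj_i)$. The Maxwell cross term is proportional to the screened field of the pair and is $O(q)$. So is the correction due to the finite wave number of the plasmon. The longitudinal current of the pair is suppressed by screening and by the continuity equation, and only the transverse current remains.

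Summing over the two transverse polarizations gives the weights $4\hat q_z^2(1-\hat q_z^2)$ for $L$ and $\hat q_x^2+\hat q_z^2-4\hat q_x^2\hat q_z^2$ for $T$. Their angular averages are $b_L$ and $b_T$. Since $|\dot\xi|^2=\op/2mn$, the singular part of $f_{xc}^{L,T}$ is that of
\begin{equation}
\frac{b_{L,T}\,m\op}{2n^3}\int\frac{d^3q}{(2\pi)^3}\int_0\frac{d\w'}\pi\,\frac{-\Im\chi_T(q,\w')}{\delta-Dq^2-\w'} .
\end{equation}
The relevant region has $\w'\sim Dq^2\ll v_Fq$. This is the regime of the anomalous skin effect, where $-\Im\chi_T=k_F^2\w'/4\pi q$ independently of the effective mass and of the Landau parameters \cite{PN}. With $x=q^2$ the two integrals become
\[
\frac{k_F^2}{16\pi^4}\int_0dx\int_0d\w'\,\frac{\w'}{\delta-Dx-\w'} .
\]
The $\w'$ integral has the singular part $(\delta-Dx)\ln(Dx-\delta)$, and the $x$ integral then gives $\delta^2\ln(-\delta)/2D$. This is the first row of Table~\ref{tab}. The region $q\sim|\delta|/v_F$ contributes only at order $\delta^3$, up to logarithms.

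The threshold at $3\op$ lies beyond any two--pair theory. We use units $m=n=\op=1$ and take three waves $\hq_ae^{i(\q_a\cdot{\bf r}-t)}$ with $\sum\q_a=0$. To first order $\delta\rho_a=-iq_a$, ${\bf u}_a=-i\hq_a$ and $\nabla U_a=\hq_a$. The beat of waves 1 and 2 has wave vector $-\q_3$ and frequency 2. Writing its velocity as $\nabla\psi$, Euler's equation gives the first of the relations
\[
U=\mu+2i\psi,\qquad\psi=-2iU-i(\mu+2\gamma),
\]
and the continuity and Poisson equations give the second. Here $\mu=\hq_1\cdot\hq_2$ and $\gamma=q_1q_2(1-\mu^2)/q_3^2$. The solution is ${\bf u}_{12}=\q_3(\mu+2\gamma/3)$ and $\nabla U_{12}=i\q_3(\mu+4\gamma/3)$. The trilinear term of (\ref{split}) is then the tensor
\[
V=i\sum_{\rm cyclic}q_3\left[\hq_1\hq_2+\hq_2\hq_1-4(\mu+\gamma)\hq_3\hq_3+(\mu+\tfrac43\gamma)I\right].
\]
Let $\Pi=q_1q_2q_3$, $\lambda=4|\q_1\times\q_2|^2$ and $X=\sum q_a^2$, and let $\hat{\bf n}$ be normal to the plane of the $\q_a$. Momentum conservation gives $q_3\gamma=\lambda/4\Pi$ and
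\[
\sum_{\rm cyclic}q_3(\hq_1\hq_2+\hq_2\hq_1)=2\sum_{\rm cyclic}q_3\mu\,\hq_3\hq_3=-\frac\lambda{2\Pi}(I-\hat{\bf n}\hat{\bf n}).
\]
It follows that
\begin{equation}
V=\frac{i\lambda}\Pi K,\qquad K=I-\tfrac12\hat{\bf n}\hat{\bf n}-\sum_a\hq_a\hq_a ,
\end{equation}
with $\tr K=-\frac12$ and $\tr K^2=\frac{21}4-\lambda X/2\Pi^2$. The vertex vanishes for collinear waves, as it must because the one--dimensional cold plasma is harmonic.

Averaging over orientations turns $K_{zz}^2$ into $[(\tr K)^2+2\tr K^2]/15$ and $K_{xz}^2$ into $[3\tr K^2-(\tr K)^2]/30$. For the shape of the triangle we write $q_a^2=\frac X3[1+\sqrt y\cos(\phi+2\pi a/3)]$ with $0\le y\le1$. The measure $d^3q_1d^3q_2$ is uniform in $y$ and $\phi$, and its radial part is $\pi^3X^2dX/6\sqrt3$. In these variables $\lambda=X^2(1-y)/3$ and $\Pi^2=X^3d/27$, where $d=1-\frac34y+\frac14y^{3/2}\cos3\phi$. The $\phi$ averages of $1/d$ and $1/d^2$ are
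\[
\frac4{(4-y)(1-y)^{1/2}}\qquad\mbox{and}\qquad\frac{16(4-3y)}{(4-y)^3(1-y)^{3/2}} .
\]
Setting $y=1-\tau^2$ we obtain the shape averages
\begin{align*}
J_1&=\overline{\lambda^2/\Pi^2X}=24\int_0^1\frac{\tau^4\,d\tau}{3+\tau^2}=12\sqrt3\,\pi-64,\\
J_2&=\overline{\lambda^3/\Pi^4}=864\int_0^1\frac{\tau^4(1+3\tau^2)\,d\tau}{(3+\tau^2)^3}=4320-792\sqrt3\,\pi .
\end{align*}
The mean of $|V_{L,T}|^2$ is therefore $c_{L,T}X$, with
\begin{equation}
c_L=\frac{43J_1-4J_2}{60}=\frac{921\sqrt3\,\pi-5008}{15},\qquad
c_T=\frac{31J_1-3J_2}{60}=\frac{687\sqrt3\,\pi-3736}{15}.
\end{equation}
Restoring units multiplies $|V|^2$ by $(mn\op^2\xi_0^3)^2=\op/8mn$. With a factor $1/3!$ for identical particles, the singular part of $f_{xc}^{L,T}$ is that of
\begin{equation}
\frac{c_{L,T}\,\op}{48mn^3}\,\frac{\pi^3}{6\sqrt3\,(2\pi)^6}\int_0\frac{X^3\,dX}{\delta-DX}.
\end{equation}
The integral has the singular part $\delta^3\ln(-\delta)/D^4$, which gives the last row of Table~\ref{tab}. By rule (a) the thresholds with $N\ge4$ are at most of order $|\delta|^{7/2}$. The Table thus lists every singularity at $\w>0$ that appears in the first three derivatives of $f_{xc}^{L,T}(\w)$.

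We remark that the first two rows of Table~\ref{tab} are what the decoupling formula of Refs.~\cite{CNT,NCT} would give if it were supplied with the exact response functions and $g_x$ were omitted. The present argument shows that nothing else contributes at that order, and reduces the exact response functions to the single number $D$. The dependence on $k$ in (\ref{main}) and (\ref{k3}), and the third row, are not contained in that formula.

Our results are asymptotic. They determine neither the smooth background nor $f_{xc}^L(\op)$, which must still come from a model, a simulation or a measured plasmon line. Their range is limited to wave numbers at which $Dq^2$ dominates the plasmon dispersion, and it shrinks where $|D|$ is small.

In summary, we have derived the threshold behaviour of the longitudinal and transverse xc potentials of the electron liquid to all orders in the interaction. The two--plasmon structure of the decoupling theory is replaced by an explicit scaling law in $k$ and $\w$. The amplitudes of the singularities at $\op$, $2\op$ and $3\op$ are all fixed by the value of the longitudinal potential at the plasma frequency, and the $k^3$ term by the density alone. These relations can be imposed on model kernels at intermediate frequencies, and (\ref{S}) can be tested by inelastic scattering at small momentum transfer.

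\begin{thebibliography}{99}
\bibitem{RG} Runge E and Gross E K U 1984 {\em Phys. Rev. Lett.} {\bf 52} 997
\bibitem{Dobson} Dobson J F 1994 {\em Phys. Rev. Lett.} {\bf 73} 2244
\bibitem{Vignale} Vignale G 1995 {\em Phys. Rev. Lett.} {\bf 74} 3233
\bibitem{VK} Vignale G and Kohn W 1996 {\em Phys. Rev. Lett.} {\bf 77} 2037
\bibitem{GK} Gross E K U and Kohn W 1985 {\em Phys. Rev. Lett.} {\bf 55} 2850; Iwamoto N and Gross E K U 1987 {\em Phys. Rev.} B {\bf 35} 3003
\bibitem{GL} Glick A J and Long W F 1971 {\em Phys. Rev.} B {\bf 4} 3455
\bibitem{CV} Conti S and Vignale G 1999 {\em Phys. Rev.} B {\bf 60} 7966
\bibitem{QV} Qian Z and Vignale G 2002 {\em Phys. Rev.} B {\bf 65} 235121
\bibitem{CNT} Conti S, Nifos\`\i\ R and Tosi M P 1997 {\em J. Phys.: Condens. Matter} {\bf 9} L475 (cond-mat/9707062)
\bibitem{HW} Hasegawa M and Watabe M 1969 {\em J. Phys. Soc. Japan} {\bf 27} 1393
\bibitem{BCT} B\"ohm H M, Conti S and Tosi M P 1996 {\em J. Phys.: Condens. Matter} {\bf 8} 781
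\bibitem{NCT} Nifos\`\i\ R, Conti S and Tosi M P 1998 {\em Phys. Rev.} B {\bf 58} 12758 (cond-mat/9807085)
\bibitem{MCP} Ruzsinszky A, Nepal N K, Pitarke J M and Perdew J P 2020 {\em Phys. Rev.} B {\bf 101} 245135; Kaplan A D, Nepal N K, Ruzsinszky A, Ballone P and Perdew J P 2022 {\em Phys. Rev.} B {\bf 105} 035123
\bibitem{PGR} Panholzer M, Gatti M and Reining L 2018 {\em Phys. Rev. Lett.} {\bf 120} 166402
\bibitem{LeBlanc} LeBlanc J P F, Chen K, Haule K, Prokof'ev N V and Tupitsyn I S 2022 {\em Phys. Rev. Lett.} {\bf 129} 246401
\bibitem{SG} Sturm K and Gusarov A 2000 {\em Phys. Rev.} B {\bf 62} 16474
\bibitem{Sternemann} Sternemann C {\em et al} 2005 {\em Phys. Rev. Lett.} {\bf 95} 157401
\bibitem{DK} DuBois D F and Kivelson M G 1969 {\em Phys. Rev.} {\bf 186} 409
\bibitem{Landau} Landau L D 1959 {\em Nucl. Phys.} {\bf 13} 181
\bibitem{Tokatly} Tokatly I V 2005 {\em Phys. Rev.} B {\bf 71} 165104
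\bibitem{MK} Marchetti M C and Kirkpatrick T R 1985 {\em J. Stat. Phys.} {\bf 41} 621
\bibitem{vdW} Maggs A C and Ashcroft N W 1987 {\em Phys. Rev. Lett.} {\bf 59} 113; Langreth D C and Vosko S H 1987 {\em Phys. Rev. Lett.} {\bf 59} 497; Rapcewicz K and Ashcroft N W 1991 {\em Phys. Rev.} B {\bf 44} 4032
\bibitem{PN} Pines D and Nozi\`eres P 1966 {\em The Theory of Quantum Liquids} vol 1 (New York: Benjamin) ch 3
\end{thebibliography}
\end{document}
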